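# Wasserstein Logistic Regression Beats Every Regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserstein distributionally robust logistic regression has been observed to classify better than regularized logistic regression. We prove that the advantage can be exponential, already in Fisher's model of two Gaussian classes. With $n$ features and Bayes error $\delta$, the robust estimator reaches error $2\delta$ from $O(n\log(1/\delta))$ samples, which is minimax optimal. Over the same models, regularized logistic regression needs $\Omega(n/\delta)$ samples. This holds for every data-independent regularizer, even if an oracle selects the best one from an arbitrary finite list. The gap remains exponential for covariances arbitrarily close to the identity, and our guarantee allows for categorical covariates. For $m$ binary features, we construct instances that the robust estimator learns exactly from $O(\log^2m)$ samples, whereas every regularizer needs $m^{1/2-o(1)}$ samples to reach a small constant error. The advantage comes from the finite cost of transporting labels.

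## 1 Introduction

Let $(x^i,z^i,y^i)_{i=1}^N$ be an i.i.d. sample with numerical features $x^i\in\mathbb R^n$, $m$ categorical features encoded as $z^i\in\{0,1\}^k$, and labels $y^i\in\{-1,1\}$. A parameter $\beta=(\beta_0,\beta_{\rm N},\beta_{\rm C})\in\mathbb R^D$, where $D=1+n+k$, gives an observation the *margin* $t_\beta=y(\beta_0+\beta_{\rm N}^\top x+\beta_{\rm C}^\top z)$. With $\ell(t)=\log(1+e^{-t})$, regularized logistic regression solves

$$\underset{\beta}{\text{minimize}}\quad \frac1N\sum_{i=1}^N\ell(t^i_\beta)+\mathfrak R(\beta).\tag{1}$$

Distributionally robust (DR) logistic regression replaces the penalty by a worst case over a Wasserstein ball around the empirical distribution:

$$\underset{\beta}{\text{minimize}}\quad J(\beta):=\sup_{\mathbb Q\in\mathfrak B_\epsilon(\widehat{\mathbb P}_N)}\mathbb E_{\mathbb Q}[\ell(t_\beta)].\tag{2}$$

Shafieezadeh-Abadeh et al. [18] introduced (2). They showed that it becomes an instance of (1) when all features are numerical and labels cannot be transported. Selvi et al. [17] extended the model to mixed features, proved that its objective is then not of the form (1) for any $\mathfrak R$, and reported lower test errors than those of the Lasso. Belbasi et al. [3] extended this non-equivalence to general losses.

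Different objectives can nevertheless produce equally good classifiers. These results thus leave open whether (2) can learn anything that a well-chosen regularizer cannot. We show that it can.

1. **Upper bounds.** In the Gaussian discriminant model, possibly with categorical covariates, problem (2) attains twice the Bayes error $\delta$ from $O(D\log(1/\delta))$ samples. For much more general distributions, it approximately maximizes the ratio between the mean and the standard deviation of the margin.
2. **Lower bounds.** Any finite list of regularizers needs $\Omega(n/\delta)$ samples in the Gaussian model. The bound covers all decreasing margin losses, and it covers the mixed-feature model of [17] when labels cannot be transported.
3. **Categorical features.** An exponential gap also occurs with binary features alone, and at a constant error level.

Existing statistical analyses of Wasserstein models give radius calibrations and risk bounds [4, 8, 19], high-dimensional asymptotics [1] and regression rates [21]. To our knowledge, none separates a Wasserstein estimator from all regularizers. Comparisons with general regularizers are known for stochastic gradient descent on specially constructed losses [6, 11].

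Our closest statistical predecessor is Efron [7], who showed that unregularized logistic regression is asymptotically much less efficient than discriminant analysis for well-separated Gaussians. We show that no regularizer removes this inefficiency and that Wasserstein robustness does. The idea that large-margin methods are misled by directions of high variance, and that limiting the spread of the scores corrects this, is due to Shivaswamy and Jebara [20]; see also [13]. Fisher-type criteria arise directly from moment ambiguity sets in [12].

Section 2 contains the upper bounds, Section 3 the lower bounds, and Section 4 the categorical construction. The proofs are in the appendix.

**Notation.** We write $\mathrm{err}(\beta)=\mathbb P(t_\beta\le0)$ for the out-of-sample error and $P_N$ for sample averages. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. Inequalities between vectors hold componentwise. The constants $c,C>0$ are absolute unless stated otherwise.

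## 2 Sample Efficiency of DR Logistic Regression

Section 2.1 isolates the effect of label transport. Section 2.2 gives a sharp guarantee for Gaussian classes, and Section 2.3 treats general distributions.

### 2.1 The Role of the Label Cost

We use the model of [17] unchanged. Categorical features are one-hot encoded with one reference level each. The set $\mathfrak B_\epsilon$ is the type-1 Wasserstein ball of radius $\epsilon>0$ for the cost

$$\|x-x'\|+d_{\rm C}(z,z')+\kappa\,\mathbb 1[y\ne y'].$$

Here $\|\cdot\|$ is a norm, $d_{\rm C}(z,z')^p$ counts the categorical features in which $z$ and $z'$ differ, and $p,\kappa>0$. By [17, proof of Theorem 1],

$$J(\beta)=\min_{\lambda\ge\|\beta_{\rm N}\|_*}\ \lambda\epsilon+\frac1N\sum_{i=1}^N\max_{z,y}\Big\{\ell\big(t_\beta(x^i,z,y)\big)-\lambda d_{\rm C}(z,z^i)-\lambda\kappa\mathbb 1[y\ne y^i]\Big\}.\tag{3}$$

Let $\eta=\epsilon/\kappa$ be the fraction of labels that the adversary can afford to flip. Let $\mathrm{Lip}(\beta)$ be the Lipschitz constant of $\beta_{\rm N}^\top x+\beta_{\rm C}^\top z$ with respect to $\|x-x'\|+d_{\rm C}(z,z')$. For $\tau\ge0$, put

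$$F(\beta,\tau)=P_N\big[\ell(t_\beta)+(t_\beta-\tau)_+\big]+\eta\tau .$$

**Lemma 1.** *Problem (2) has a minimizer. For every $\beta$ and every $\tau'\ge\kappa\,\mathrm{Lip}(\beta)$,*
$$\min_{\tau\ge0}F(\beta,\tau)\ \le\ J(\beta)\ \le\ F(\beta,\tau').$$

The log-loss penalizes small margins, and label transport penalizes large ones. Problem (2) therefore favors concentrated margins. This allows it to learn from observations that are already classified correctly with room to spare.

### 2.2 Gaussian Classes with Categorical Covariates

The following is a special case of the location model of [15]. For $m=0$ it is Fisher's model.

**Definition 1 (Location Model).** The label $y$ is uniform, the variables $y$, $z$ and $G\sim\mathcal N(0,I_n)$ are independent, and
$$x=x_0+y\mu+\Gamma z+\Sigma^{1/2}G,\qquad\Sigma\succ0 .$$
The *separation* is $\Delta=\|\Sigma^{-1/2}\mu\|_2$, and the Bayes error is $\delta=\bar\Phi(\Delta)$.

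The log-odds equal $2\mu^\top\Sigma^{-1}(x-x_0-\Gamma z)$, so logistic regression is correctly specified.

For the upper bound, we assume that $\tilde z=\mathrm{Cov}(z)^{-1/2}(z-\mathbb Ez)$ is well defined and satisfies $\mathbb Ee^{\langle a,\tilde z\rangle}\le e^{K^2\|a\|_2^2/2}$ for all $a$, where $K\ge1$. We denote by $\Lambda$ the Lipschitz constant of
$$W(x,z)=\big(\Sigma^{-1/2}(x-x_0-\Gamma z),\ \tilde z\big)$$
from the feature cost to the Euclidean norm. For $m=0$ and the Euclidean cost, $K=1$ and $\Lambda=\lambda_{\min}(\Sigma)^{-1/2}$.

**Theorem 1 (Near-Bayes Accuracy).** *Suppose that $\kappa\Lambda\le\Delta/\sqrt2$ and $e^{-\Delta^2/2}\le\eta\le1/100$. There is a constant $C$, depending only on $K$, such that the following holds for all $\gamma,\alpha\in(0,1]$. If*
$$N\ \ge\ C\,\frac{\log(1/\eta)}{\eta}\cdot\frac{(D+\log(1/\alpha))\log(1/\delta)}{\gamma},$$
*then, with probability at least $1-\alpha$, every minimizer $\hat\beta$ of (2) satisfies $\mathrm{err}(\hat\beta)\le(1+\gamma)\delta$.*

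A constant $\eta$ gives the sample size $O(D\log(1/\delta))$. The vanishing radius $\epsilon=\kappa\sqrt{D/N}$ also works for small $\delta$, at $N\asymp D(\log(1/\delta)\log\log(1/\delta))^2$.

With a vanishing radius and finite first moments, Lemma 1 shows that the convex function $J$ converges pointwise to the population log-loss. The estimator then converges to the population minimizer whenever the latter exists and is unique. Unlike linear discriminant analysis, it thus remains consistent for general logistic models.

### 2.3 General Feature Distributions

Let $a(\beta)$ and $s(\beta)$ be the mean and standard deviation of $t_\beta$ under an arbitrary distribution with finite second moments.

**Theorem 2 (Approximate Maximization of Fisher's Ratio).** *Fix $\eta\in(0,1/2)$ and $K\ge1$, and assume that $\mathbb E|t_\beta-a(\beta)|\ge s(\beta)/K$ for all $\beta$. There is $C=C(\eta,K)$ with the following property. Let $N\ge CD$ and $\Delta\ge C$, and suppose that some $\beta^\circ$ with $a(\beta^\circ)>0$ satisfies*
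$$a(\beta^\circ)\ge\max\{\Delta\,s(\beta^\circ),\ \kappa\,\mathrm{Lip}(\beta^\circ)\}.$$
*Then, with probability at least $0.9$, every minimizer of (2) satisfies $a(\hat\beta)>0$ and $a(\hat\beta)\ge\frac{\eta\Delta}{320K}\,s(\hat\beta)$.*

If the standardized margins are uniformly sub-Gaussian, then $O(D)$ samples give error $e^{-\Omega(\Delta^2)}$.

## 3 Lower Bounds for Regularized Estimators

Section 3.1 describes a class of estimators that contains (1). Section 3.2 separates this class from (2).

### 3.1 Margin-Based Estimators

Write $t_S(\beta)\in\mathbb R^N$ for the margins of $\beta$ on a data set $S$, and $\mathbf y$ for its labels.

**Definition 2 (Margin-Based Estimator).** Let $\Psi(\beta,\mathbf y,t)\in\mathbb R\cup\{+\infty\}$ be nonincreasing in $t\in\mathbb R^N$. A *margin-based estimator* is a measurable map that returns a minimizer of $\Psi(\beta,\mathbf y,t_S(\beta))$ with finite value, or else fails, which counts as error $1$. We require one of the following:

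- $\Psi(\beta,\mathbf y,t')<\Psi(\beta,\mathbf y,t)$ whenever $t'>t$ and the right-hand side is finite; or
- ties between minimizers are broken by a fixed total order on $\mathbb R^D$.

In an *extended* margin-based estimator, $\Psi$ may also depend on $z^1,\dots,z^N$.

No convexity, continuity or symmetry in $\beta$ is required. The class contains (1) for every $\mathfrak R$, support vector machines with any penalty, and $\phi$-divergence DR logistic regression. By (3), the extended class also contains the mixed-feature problem (2) with $\kappa=\infty$.

All our separations rest on the next observation, a two-point version of the cyclical monotonicity argument from mechanism design [16].

**Lemma 2 (Exchange).** *Let a margin-based estimator return $\beta$ on $S$ and $\beta'$ on $S'$, where $S$ and $S'$ have the same labels. Then*
$$t_{S'}(\beta)>t_S(\beta)\quad\text{and}\quad t_S(\beta')>t_{S'}(\beta')$$
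*cannot both hold. The same is true of extended estimators if $S$ and $S'$ also share their categorical features.*

We construct many models such that every accurate classifier for one of them has larger margins on the others' samples than on its own. A margin-based estimator can then be accurate for at most one of these models.

### 3.2 Separation in the Location Model

Fix $n\ge3$, $\delta\le10^{-3}$ and any distribution of $z$. We call a location model *admissible* if it has Bayes error $\delta$ and satisfies $x_0=0$, $\Gamma=0$ and $\Sigma\succeq I$.

**Theorem 3 (Lower Bounds).** *Fix $N$ and a list of $M<\infty$ extended margin-based estimators.*

*(i) For every $\chi>1$ there are a constant $c=c(\chi)>0$ and an admissible model with $\Sigma\preceq\chi I$ such that*
$$\mathbb P\big(\text{some listed estimator has error at most }\delta^{1-c}\big)\le Me^{-(n-1)/8}+3N\delta^{c}.$$

*(ii) If $N\le cn/\delta$, there is an admissible model under which, with probability at least $0.9$, every listed estimator has error above $2\delta$.*

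*(iii) If $N\le cn\log(1/\delta)$, then for any estimator of $\beta$ whatsoever, there is an admissible model under which its error exceeds $2\delta$ with probability at least $1/2$.*

*For any $B>1$ fixed in advance, the list in (ii) may also contain estimators that solve (1) with penalty $w\mathfrak R$, where $\mathfrak R:\mathbb R^D\to\mathbb R$ is fixed and $w>0$ depends arbitrarily on the data. For these, fits with $\|\beta_{\rm N}\|_2<1/B$ or $\|\beta\|_2>B$ count as failures.*

The constant in (ii) does not depend on $M$. Since all listed estimators fail simultaneously, neither cross-validation nor an oracle can select a good one. Part (i) shows that the gap is exponential even without ill-conditioning.

**Corollary 1 (Exponential Separation).** *Let $z$ consist of $m\le n$ independent fair bits, where $m=0$ is allowed. Consider the task of reaching error $2\delta$ with probability $0.9$ on every admissible model. Problem (2) with the Euclidean norm, $p=\kappa=1$ and $\epsilon=1/100$ solves this task with $O(n\log(1/\delta))$ samples, which is optimal. Every procedure that selects among finitely many regularized logistic regressions needs $\Omega(n/\delta)$ samples.*

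Up to a logarithm, $n/\delta$ is also the distribution-free sample size for minimizing the training error. In this minimax sense, no regularizer profits from the Gaussian structure, whereas (2) exploits it fully.

## 4 Separation on Categorical-Feature Instances

We now show that the separation requires neither numerical features nor a small target error. We use binary features and $p=\kappa=1$, one of the experimental configurations of [17].

**Theorem 4 (Binary Features).** *Let $n=0$, $p=\kappa=1$ and $\epsilon\in(0,1/10]$. For every $m=12\cdot2^L-4$ with $L\in\mathbb N$, there is a family of linearly separable distributions on $\{0,1\}^m\times\{-1,1\}$ with the following properties.*

*(i) If $N\ge C\log^2m$, then under every member of the family, with probability at least $1-1/m$, every minimizer of (2) has error zero.*

*(ii) If $N\le c\sqrt{m/(\log m\cdot\log(2M))}$, then for any $M$ margin-based estimators there is a member under which, with probability at least $0.9$, all of them have error at least $c$.*

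## 5 Conclusions

Wasserstein logistic regression is statistically stronger than every data-independent regularization of logistic regression on Fisher's model. It attains the minimax sample size, while regularization is exponentially slower. The advantage disappears on these instances at $\kappa=\infty$, so the label cost matters even when the logistic model is correct and the labels are uncorrupted.

Our lower bounds are worst-case statements over the given families. They do not cover data-dependent preprocessing or non-monotone losses, such as least squares and label smoothing. The instances of Theorem 4 are specially constructed, and we have not optimized any constants. Sharp rates for categorical features that depend on the label remain open.

## Appendix A: Auxiliary Results

In the appendices, an unmarked norm is Euclidean. Besides textbook inequalities, we use the following results.

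**(A1) Relative deviations** ([5, Theorem 5.1] and Sauer's lemma). For a class of events of VC dimension at most $d\le N$, with probability at least $1-\alpha$ all its members satisfy
$$|P_N(A)-\mathbb P(A)|\le\tfrac14\mathbb P(A)+C\,\frac{d\log(eN/d)+\log(1/\alpha)}N .$$
Intersections of at most three open or closed halfspaces in $\mathbb R^D$ have VC dimension $O(D)$.

**(A2) Escape through a mesh** [9]. Let $\mathcal C$ be a closed subset of the unit sphere of $\mathbb R^N$ with Gaussian width $w=\mathbb E\sup_{a\in\mathcal C}\langle Z,a\rangle$, where $Z\sim\mathcal N(0,I_N)$. If $w\le\sqrt{j-1}$, then the kernel of a standard Gaussian $j\times N$ matrix meets $\mathcal C$ with probability at most $\exp(-(\sqrt{j-1}-w)^2/2)$.

**(A3) Sampling without replacement** [10]. A sum of $j$ signs drawn without replacement from a finite population exceeds its mean by at least $x\ge0$ with probability at most $e^{-x^2/(2j)}$.

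**(A4) Spherical caps** [2, Lemma 2.2]. A cap $\{u:\langle u,w\rangle\ge1/2\}$, $\|w\|=1$, of the unit sphere in $\mathbb R^d$ has measure at most $e^{-d/8}$. A maximal packing therefore contains at least $e^{d/8}$ unit vectors with pairwise inner products at most $1/2$.

**(A5) Gaussian tails.** The function $\bar\Phi$ is log-concave, and $\bar\Phi(x)e^{x^2/2}$ decreases on $[0,\infty)$. For $x\ge1$ we have $x\bar\Phi(x)\le\varphi(x)\le2x\bar\Phi(x)$. For $\Delta\ge3$ we have $\Delta^2/2\le\log(1/\delta)\le\Delta^2$.

## Appendix B: Proofs

### Proof of Lemma 1

The ball contains a distribution that charges both labels at each point of a finite, affinely spanning set of feature vectors. Hence the finite convex function $J$ is coercive and has a minimizer.

Since $\ell(-t)=\ell(t)+t$, restricting the inner maximum in (3) to $z=z^i$ turns the objective into $F(\beta,\lambda\kappa)$. This gives the lower bound. If $\lambda\ge\mathrm{Lip}(\beta)$, then $\lambda$ is feasible, and the restriction loses nothing because $\ell$ is 1-Lipschitz. This gives the upper bound. ∎

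### Proof of Theorem 1

**Step 1: Standardization.** Let $f=\Sigma^{-1/2}\mu/\Delta$, and let $G_\perp\in\mathbb R^{n-1}$ be the component of $G$ orthogonal to $f$. Put $g=y\langle f,G\rangle$ and $v=y(1,G_\perp,\tilde z)$.

Then $g$ is standard normal and independent of $v$. The vector $v$ is symmetric, with $\mathbb Evv^\top=I$ and $\mathbb Ee^{\langle b,v\rangle}\le e^{K^2\|b\|^2/2}$ for all $b$. By symmetry and the Paley–Zygmund inequality, there is $c_0=c_0(K)\in(0,1/2]$ such that $\mathbb P(\langle u,v\rangle\ge1/2)\ge c_0$ for all unit vectors $u$.

The vector $(1,W(x,z))$ is an invertible linear image of $(1,x,z)$. Thus $\beta$ corresponds linearly and bijectively to a pair $(\sigma,b)$ with
$$t:=t_\beta=\sigma(\Delta+g)+\langle b,v\rangle,\qquad\mathrm{Lip}(\beta)\le\Lambda\sqrt{\sigma^2+\|b\|^2}.$$

The function $F$ attains its minimum, since it is coercive in $\tau$ and the vector of sample margins. Let $\rho=\sqrt\gamma/(2K\Delta)\le1$. We will show that, with probability at least $1-\alpha$, every minimizer $(\sigma,b,\tau)$ of $F$ satisfies
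$$\sigma>0,\qquad\tau\ge\sigma\Delta,\qquad\|b\|\le\rho\sigma.\tag{4}$$

**Step 2: Three events.** Set
$$L=\log(1/\eta),\qquad h=\frac{c_0\eta\rho}{32},\qquad a=\frac{c_0\rho}{4000L}.$$
By (A5), the assumption on $N$ gives $X:=N/(D+\log(1/\alpha))\ge C'L/(\eta\rho^2)$, where $C'$ can be made as large as we wish. Each of the following events then has probability at least $1-\alpha/3$.

*(E1) Every intersection $A$ of at most three halfspaces in $(g,v)$ satisfies $|P_N(A)-\mathbb P(A)|\le\mathbb P(A)/4+h$.*

The additive term in (A1) is $O(\log(eX)/X)$. Since $\rho\log(1/\rho)\le1$, this is $O(\eta\rho\log(C')/C')$, which is at most $h$ for large $C'$.

*(E2) Every monotone $\psi:\mathbb R\to[0,1]$ satisfies $\|P_N[\psi(g)v]\|\le aP_N[\psi(g)]+c_0\eta\rho/200$.*

Condition on the $g^i$ and sort the sample by their values. The $v^i$ remain i.i.d. Let $S_j$ be the sum of the first $j$ of them, and let $\omega=D\log5+\log(6/\alpha)$.

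For a unit vector $u$ and $\theta=a/K^2$, the process $\exp(\theta\langle u,S_j\rangle-\theta^2K^2j/2)$ is a supermartingale. Apply Ville's inequality over a $1/2$-net of size at most $5^D$, for both the increasing and the decreasing order. With probability at least $1-\alpha/3$, both orders satisfy
$$\|S_j\|\le aj+2K^2\omega/a\qquad\text{for all }j.$$
The level sets of $\psi$ are half-lines. Integrating over them gives (E2), because $2K^2\omega/(aN)\le c_0\eta\rho/200$ for large $C'$.

*(E3) $\min F\le4\eta(1+L)\le\min\{8\eta L,\,0.23\}$.*

Take $b=0$, $\sigma=2L/\Delta$ and $\tau=\sigma(\Delta+\sqrt{2L})$. Since $2L\le\Delta^2$, we have $\sigma\le\sqrt{2L}$ and $\tau\le4L$. Moreover,
$$\mathbb Ee^{-t}=e^{-2L+\sigma^2/2}\le\eta,\qquad\mathbb E\big[e^{t-\tau}\mathbb 1[t>\tau]\big]\le\mathbb Ee^{\sqrt{2L}(g-\sqrt{2L})}=\eta .$$
The variable $Y=\ell(t)+(t-\tau)_+$ satisfies $e^Y\le1+e^{-t}+2e^{t-\tau}\mathbb 1[t>\tau]$, so $\mathbb Ee^Y\le1+3\eta$. Chernoff's bound gives $P_NY\le4\eta$, except with probability $e^{-\eta N}\le\alpha/3$.

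From now on we work on these three events and fix a minimizer $(\sigma,b,\tau)$ of $F$.

**Step 3: The first two claims in (4).** If $\tau=0$, then $F\ge\log2$. If $\sigma\le0$, then $\mathbb P(t\le0)\ge1/2$ by symmetry, and (E1) gives $F\ge(3/8-h)\log2>0.25$. Both cases contradict (E3). Hence $\sigma,\tau>0$.

The optimality conditions provide weights $\pi^i\in[0,1]$, equal to $1$ if $t^i>\tau$ and to $0$ if $t^i<\tau$, such that
$$P_N\pi=\eta,\qquad P_N\big[(\ell'(t)+\pi)v\big]=0.\tag{5}$$
In particular, $P_N(t>\tau)\le\eta\le P_N(t\ge\tau)$. As $t$ has a density, (E1) yields $\eta/2\le\mathbb P(t>\tau)\le2\eta$.

Let $t_\circ=\sigma(\Delta+g)$. Since $v$ is symmetric and independent of $g$, every real $s$ satisfies
$$\mathbb P(t_\circ>s)\le2\mathbb P(t>s),\qquad\mathbb P(t_\circ<s)\le2\mathbb P(t<s).\tag{6}$$
For $r=\tau/\sigma-\Delta$ we obtain $\bar\Phi(r)=\mathbb P(t_\circ>\tau)\le4\eta\le0.04$. Thus $r\ge1$, and so $\tau\ge\sigma\Delta$.

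**Step 4: The third claim in (4).** Suppose that $\|b\|>\rho\sigma$. Let $V=\langle b,v\rangle/\|b\|$, so that $t=t_\circ+\|b\|V$, and put
$$A=\{t_\circ\le\tau<t,\ V\ge1/2\}.$$
At each sample point, $(\ell'(t)-\ell'(t_\circ))V\ge0$ and $(\pi-\mathbb 1[t_\circ>\tau])V\ge\frac12\mathbb 1_A$. Taking the inner product of the second equation in (5) with $b/\|b\|$ therefore gives
$$\tfrac12P_N(A)\le\big\|P_N[-\ell'(t_\circ)v]\big\|+\big\|P_N[\mathbb 1[t_\circ>\tau]v]\big\|.\tag{7}$$

We first bound the right-hand side. By (E1) and (6), $P_N(t_\circ<s)\le4P_N(t<s)+5h$ for all $s$. The function $-\ell'$ decreases from $1$ to $0$ and is at most $\ell$. Integrating over its level sets and using (E3), we get
$$P_N[-\ell'(t_\circ)]\le4P_N\ell(t)+5h\le32\eta L+5h .$$
Also $P_N(t_\circ>\tau)\le5\eta+h$. These two bounds sum to at most $40\eta L$. By (E2), the right-hand side of (7) is at most
$$40a\eta L+c_0\eta\rho/100=c_0\eta\rho/50 .$$

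For the left-hand side, let $Q(s)=\mathbb P(t_\circ\le\tau<t_\circ+\|b\|s)$, which is nondecreasing in $s$. Monotonicity and Chebyshev's association inequality give
$$\mathbb P(A)=\mathbb E\big[Q(V)\mathbb 1[V\ge1/2]\big]\ge c_0\max\{\mathbb EQ(V),\,Q(1/2)\}.$$
If $\bar\Phi(r)\le\eta/4$, then $\mathbb EQ(V)\ge\mathbb P(t>\tau)-\bar\Phi(r)\ge\eta/4$. Otherwise, since $r\ge1$,
$$Q(1/2)\ge\mathbb P(r-\rho/2<g\le r)\ge\tfrac\rho2\varphi(r)\ge\tfrac\rho2\bar\Phi(r)\ge\eta\rho/8 .$$
In both cases $\mathbb P(A)\ge c_0\eta\rho/8$, and (E1) gives $\frac12P_N(A)\ge c_0\eta\rho/32$. This contradicts (7) and proves (4).

**Step 5: Conclusion.** By (4), every minimizer of $F$ satisfies
$$\kappa\,\mathrm{Lip}(\beta)\le\sqrt2\,\kappa\Lambda\sigma\le\sigma\Delta\le\tau .$$
Lemma 1 then gives $\min J=\min F$. It also shows that every minimizer $\hat\beta$ of $J$ extends to a minimizer of $F$, and hence satisfies (4).

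Let $\zeta=\varphi(\Delta)/\bar\Phi(\Delta)\le2\Delta$. By the log-concavity of $\bar\Phi$,
$$\mathrm{err}(\hat\beta)=\mathbb E\,\bar\Phi\big(\Delta+\langle b,v\rangle/\sigma\big)\le\delta\,\mathbb Ee^{-\zeta\langle b,v\rangle/\sigma}\le\delta e^{2K^2\Delta^2\rho^2}=\delta e^{\gamma/2}\le(1+\gamma)\delta .\qquad∎$$

### Proof of Theorem 2

Write $\bar t_\beta=P_Nt_\beta$. We have $t_\beta-a(\beta)=s(\beta)\langle u,U\rangle$, where $\|u\|\le1$ and $U$ is the centered and whitened version of $y(1,x,z)$, of dimension at most $D$.

Now $\mathbb E\|P_NU\|\le\sqrt{D/N}$. Symmetrization and contraction give $\mathbb E\sup_{\|u\|\le1}(\mathbb E-P_N)|\langle u,U\rangle|\le2\sqrt{D/N}$. By Markov's inequality, both quantities are at most $1/(4K)$ with probability at least $0.95$. On this event, every $\beta$ satisfies
$$|\bar t_\beta-a(\beta)|\le\frac{s(\beta)}{4K},\qquad P_N|t_\beta-\bar t_\beta|\ge\frac{s(\beta)}{2K}.\tag{8}$$

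The strictly convex function $\ell(\tau)+\eta\tau$ attains its minimum $H$ at $\tau_*=\log((1-\eta)/\eta)>0$. Rescale $\beta^\circ$ so that $a(\beta^\circ)=\tau_*$. By Lemma 1 and Markov's inequality, with probability at least $0.95$,
$$J(\beta^\circ)\le F(\beta^\circ,\tau_*)\le H+P_N|t_{\beta^\circ}-\tau_*|\le H+20\tau_*/\Delta .$$

Let $t$ be the margin of $\hat\beta$, and let $\tau$ minimize $F(\hat\beta,\cdot)$. Jensen's inequality and $x_+-\eta x\ge\eta|x|$ give
$$\ell(\bar t)+\eta\bar t+\eta P_N|t-\tau|\le F(\hat\beta,\tau)\le J(\hat\beta)\le H+20\tau_*/\Delta .$$
For large $\Delta$, this forces $\bar t\ge\tau_*/2$. It also gives $P_N|t-\bar t|\le2P_N|t-\tau|\le40\tau_*/(\eta\Delta)$. By (8), $s(\hat\beta)\le80K\tau_*/(\eta\Delta)$, and $a(\hat\beta)\ge\tau_*/4$ once $\Delta\ge80/\eta$. ∎

### Proof of Lemma 2

Write $\Psi_S$ for the objective on $S$. If both inequalities held, then monotonicity and optimality would give
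$$\Psi_S(\beta)\ge\Psi_{S'}(\beta)\ge\Psi_{S'}(\beta')\ge\Psi_S(\beta')\ge\Psi_S(\beta).$$
All these values would be finite and equal, which is impossible under strict monotonicity. Under a fixed tie-breaking order, both parameters would minimize both objectives, so $\beta=\beta'$. The two assumed inequalities would then contradict each other. ∎

### Proof of Theorem 3

All our models have the form $yx=Au$, where $A$ is invertible and $u\sim\mathcal N(\nu,I)$ is independent of $(y,z)$, with $\|\nu\|=\Delta$. Thus $\Sigma=AA^\top$. Let $b=A^\top\beta_{\rm N}$.

The intercept and the categorical features add an independent symmetric term to the margin. The average $\frac12(\bar\Phi(s+s')+\bar\Phi(s-s'))$ is at least $\bar\Phi(s_+)$ for all real $s,s'$. Consequently,
$$\mathrm{err}(\beta)\ge\bar\Phi\big(\langle b,\nu\rangle_+/\|b\|\big),\tag{9}$$
where the bound is read as $1/2$ if $b=0$.

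Suppose that $\nu=\Delta e_1$ and $0<\rho\le1$. By (A5), $\bar\Phi(\Delta/\sqrt{1+\rho^2})\ge\delta e^{\Delta^2\rho^2/4}$. Hence
$$\mathrm{err}(\beta)<\delta e^{\Delta^2\rho^2/4}\quad\Longrightarrow\quad b_1>0\ \text{ and }\ \|b/b_1-e_1\|\le\rho.\tag{10}$$

**Part (i).** Choose $\theta\in(0,1/2]$ with $(1+\theta)^2/(1-\theta)^2\le\chi$. Put $\rho=\theta/16$ and $c=\theta^2/5000$. By (A4), there are at least $e^{(n-1)/8}$ unit vectors $w_j\perp e_1$ with pairwise inner products at most $1/2$. Let
$$A_j=I-\theta(e_1w_j^\top+w_je_1^\top).$$
Model $j$ is $yx=A_ju/(1-\theta)$ with $\nu=\Delta e_1$. It satisfies $I\preceq\Sigma\preceq\chi I$. We generate the samples $S_j$ of all models from the same $(u^i,z^i,y^i)$.

Call $j$ *typical* if $u^i_1\ge\Delta/2$ and $|\langle w_j,u^i\rangle|\le\theta\Delta/50$ for all $i$. A given $j$ is atypical with probability at most $3Ne^{-c\Delta^2}\le3N\delta^c$.

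Let $\beta$ have error at most $\delta^{1-c}$ in model $j$. Since $c<\rho^2/4$, (A5) and (10) show that $\beta_{\rm N}$ is a positive multiple of
$$\tilde\beta=\frac{e_1+\theta w_j}{1-\theta^2}+A_j^{-1}b_\perp,\qquad b_\perp\perp e_1,\quad\|b_\perp\|\le\rho .$$
As $\|A_j^{-1}\|\le2$, we have $\|\tilde\beta\|\le3$ and $\langle\tilde\beta,w_j-w_{j'}\rangle\ge\theta/2-4\rho=\theta/4$ for $j'\ne j$. If $j$ and $j'$ are both typical, then for every $i$,
$$\begin{aligned}\langle\tilde\beta,(A_{j'}-A_j)u^i\rangle&=\theta\big[\langle\tilde\beta,w_j-w_{j'}\rangle u_1^i+\tilde\beta_1\langle w_j-w_{j'},u^i\rangle\big]\\&\ge\theta^2\Delta\big(\tfrac18-\tfrac6{50}\big)>0 .\end{aligned}$$
Thus $t_{S_{j'}}(\beta)>t_{S_j}(\beta)$. By Lemma 2, each estimator has error at most $\delta^{1-c}$ for at most one typical index. Averaging over $j$ proves (i).

**Part (ii).** We average over rotations of one model, a device also used in [14]. Define $\Delta_4<\Delta_2<\Delta$ by $\bar\Phi(\Delta_j)=j\delta$, and note that $\Delta_4\ge1$. Let $H\perp e_1$ be a subspace of dimension $d=\lfloor n/3\rfloor$ that contains $e_2$, and put
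$$\nu=\sqrt{\Delta^2-\Delta_4^2}\;e_1+\Delta_4e_2 .$$
For $T\in\mathbb N$, let $A_T$ multiply $e_1$ by $1$, the subspace $H$ by $T$, and their orthogonal complement by $\sqrt T$. For an orthogonal matrix $O$, model $(O,T)$ is $yx=OA_Tu$. All these models are admissible, and we again generate their samples from the same $(u^i,z^i,y^i)$. We call a classifier *accurate* if its error is at most $2\delta$.

*Accurate classifiers point along $Oe_1$.* Let $\beta$ be accurate, and let $b=A_TO^\top\beta_{\rm N}$. By (9), $\langle b,\nu\rangle\ge\Delta_2\|b\|$, so $b_1\ge(\Delta_2-\Delta_4)\|b\|/\Delta>0$. The vector $O^\top\beta_{\rm N}$ has first coordinate $b_1$, and its remaining part has norm at most $\|b\|/\sqrt T$. Therefore
$$\beta_{\rm N}/\|\beta_{\rm N}\|=Oe_1+o(1)\qquad(T\to\infty),\tag{11}$$
uniformly over $O$ and over accurate $\beta$.

*The sample is separable within $H$.* Let $h^i$ be the projection of $u^i$ onto $H$. Let $E$ be the event that some unit vector $f\in H$ satisfies $\langle f,h^i\rangle>0$ for all $i$. We claim that $\mathbb P(E)\ge0.98$ if $N\le10^{-6}d/\delta$.

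If $d<20$, the choice $f=e_2$ fails with probability at most $4\delta N<0.02$. Now let $d\ge20$, and put $q=(u_2^i)_{i\le N}$. If $E$ fails, then $0$ lies in the convex hull of the $h^i$. Hence the set
$$\mathcal C=\{a\ge0:\ \|a\|=1,\ \langle a,q\rangle\le0\}$$
meets the kernel of the $(d-1)\times N$ matrix formed by the other coordinates of the $h^i$. This matrix is standard Gaussian and independent of $q$.

For $a\in\mathcal C$ we have $\langle Z,a\rangle\le\|(Z-\Delta_4q)_+\|$. Let $w$ be the width of $\mathcal C$, with $w=0$ if $\mathcal C$ is empty, and let $r=\Delta_4^2/\sqrt{1+\Delta_4^2}$. Then
$$\mathbb Ew^2\le N(1+\Delta_4^2)\,\mathbb E(Z_1-r)_+^2\le\frac{2N(1+\Delta_4^2)\varphi(r)}{r^3}\le40N\bar\Phi(\Delta_4)=160N\delta .$$
The last inequality uses $r^2\ge\Delta_4^2-1$, $r\ge\Delta_4/\sqrt2$ and (A5). Thus $w\le\sqrt d/4$ with probability at least $0.99$. On that event, (A2) bounds the conditional probability that $E$ fails by $\exp(-(\sqrt{d-2}-\sqrt d/4)^2/2)\le0.01$. This proves the claim.

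*Conflicting rotations.* Fix a realization in $E$ and a corresponding $f$. Choose $100M$ distinct unit vectors $w_j\in\mathbb R^2$, and put
$$\xi_j=(1,w_j)/\sqrt2,\qquad\zeta_j=(1,-w_j)/\sqrt2 .$$
Then $\langle\xi_j,\zeta_{j'}\rangle$ is zero for $j=j'$ and positive otherwise. Embed $H\otimes\mathbb R^3$ isometrically in $\mathbb R^n$, which is possible since $3d\le n$. The assignments
$$U_je_1=f\otimes\xi_j,\qquad U_jh=h\otimes\zeta_j\quad(h\in H)$$
define an isometry, so they extend to an orthogonal matrix $U_j$.

Let $\beta$ be accurate in model $(OU_j,T)$, and let $x^i_{j'}$ be the $i$th numerical feature vector in model $(OU_{j'},T)$. Since $A_Tu^i/T\to h^i$, (11) gives
$$\frac{y^i\beta_{\rm N}^\top x^i_{j'}}{T\|\beta_{\rm N}\|}=\langle f,h^i\rangle\langle\xi_j,\zeta_{j'}\rangle+o(1),\tag{12}$$
uniformly in $O$ and $\beta$. For large $T$, the margins of $\beta$ on every other sample therefore exceed those on its own. By Lemma 2, each estimator is accurate for at most one of the rotations $OU_j$, whatever $O$ is.

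The same conclusion holds for an estimator with a data-dependent weight. Suppose that it returned accurate $\beta$ and $\beta'$ for $j\ne j'$, labeled so that $\mathfrak R(\beta')\le\mathfrak R(\beta)$. By (12) and the bounds involving $B$, the margins of $\beta'$ on sample $j$ are at least a positive multiple of $T$, while those of $\beta$ are $o(T)$. For large $T$, the parameter $\beta'$ then has a smaller loss on sample $j$ and no larger penalty. Hence $\beta$ is not optimal for any weight.

*Averaging.* For the fixed realization and large $T$, the set of rotations for which a given estimator is accurate has $100M$ disjoint right translates. Its Haar measure is thus at most $1/(100M)$. Now draw $O$ from the Haar measure. By Fubini's theorem and the reverse Fatou lemma,
$$\limsup_{T\to\infty}\ \mathbb P(\text{some listed estimator is accurate})\le0.01+0.02 .$$
Some fixed pair $(O,T)$ therefore satisfies (ii).

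**Part (iii).** Let $\rho=2/\Delta$ and $\nu=\Delta e_1$. The ball of radius $48\rho$ in $e_1^\perp$ contains a $3\rho$-separated set $\Theta$ with $|\Theta|\ge16^{n-1}$. For $\theta\in\Theta$, take $A=I+e_1\theta^\top$, multiplied by a common constant that makes all these models admissible.

By (10), error at most $2\delta$ in model $\theta$ implies that $e_1-\beta_{\rm N}/\beta_{{\rm N},1}$ lies within $\rho$ of $\theta$. An accurate classifier thus identifies $\theta$.

The Kullback–Leibler divergence of the sample under $\theta$ from the sample under $0$ is $N\|\theta\|^2/2\le4608N/\Delta^2$. By Fano's inequality, the average probability of identifying $\theta$ is at most
$$\frac{4608N/\Delta^2+\log2}{(n-1)\log16}.$$
By (A5), this is at most $1/2$ when $N\le cn\log(1/\delta)$. ∎

### Proof of Corollary 1

We have $K=1$, $\Lambda\le2$, $D\le2n+1$ and $\Delta\ge3.09$. Theorem 1 therefore applies with $\eta=1/100$, $\gamma=1$ and $\alpha=0.1$. The lower bounds are parts (iii) and (ii) of Theorem 3. ∎

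### Proof of Theorem 4

**Construction.** We partition the $m$ coordinates into blocks. At each level $r=0,\dots,L$ there are three *plus* blocks and three *minus* blocks, each of size $2^r$. There are also two extra plus blocks of size one.

Let $u^\circ$ equal $+1$ on the plus blocks and $-1$ on the minus blocks. Let $\mathcal V$ consist of $u^\circ$ and all vectors obtained from it by reversing the signs on

- (a) one minus block and one plus block of the same size; or
- (b) one minus block and two plus blocks of half its size; or
- (c) the $j$th plus block and the $j$th minus block of every level, for one $j\in\{1,2,3\}$.

Then $|\mathcal V|=O(\log m)$, and $\mathcal V$ lies in the slice $\mathcal S=\{u\in\{-1,1\}^m:\sum_ju_j=2\}$.

Draw $u$ from the equal mixture of the uniform distributions on $\mathcal V$ and $\mathcal S$. Draw $y$ uniformly and independently. The member of the family indexed by $s\in\{-1,1\}^m$ has the features $2z_j-1=y\,s_ju_j$.

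Under this member, margins take the form $t=yb_0+\langle b,u\rangle$, where $b_j=s_j\beta_{{\rm C},j}/2$ and $b_0=\beta_0+\sum_j\beta_{{\rm C},j}/2$. The choice $b_0=0$, $b=\mathbf 1$ separates the classes.

**Part (i).** For $N\ge C\log^2m$, every pair in $\mathcal V\times\{-1,1\}$ occurs in the sample with probability at least $1-2|\mathcal V|e^{-N/(4|\mathcal V|)}\ge1-1/m$. Assume this, and let $\tau=\log((1-\epsilon)/\epsilon)$.

The $i$th inner maximum in (3) is at least $\ell(t^i)+(t^i-\lambda)_+$. This expression is at least $\ell(\lambda)$, with equality only if $t^i=\lambda$. The function $\ell(\lambda)+\epsilon\lambda$ is uniquely minimized at $\tau$. By Lemma 1, the choice $b_0=0$, $b=(\tau/2)\mathbf 1$ attains the value $\ell(\tau)+\epsilon\tau$. At any minimizer of (2), we therefore have $\lambda=\tau$, all sample margins equal $\tau$, and all inner maxima equal $\ell(\tau)$.

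It follows that $b_0=0$ and $\langle b,u\rangle=\tau$ for all $u\in\mathcal V$. By (a) and (b), the sum of $b$ over a block is proportional to the size of the block. Evaluating at $u^\circ$ shows that the factor is $\tau/2$. Hence $v=b-(\tau/2)\mathbf 1$ sums to zero on each block. In particular, $v$ vanishes on the two extra blocks.

Fix $u\in\mathcal V$, and let $A=\{j:u_j=-1,\ v_j>0\}$. Reversing the label and the features in $A$ costs $1+|A|$ and produces a loss of at least $\tau+2\sum_{j\in A}b_j$. Since the inner maximum equals $\ell(\tau)$, we obtain $2\sum_{j\in A}v_j\le\ell(\tau)$.

Every coordinate outside the extra blocks is negative in $u^\circ$ or in one of the three vectors of type (c). Therefore
$$\|v\|_1=2\sum_j(v_j)_+\le4\ell(\tau)<\tau,$$
where the last inequality uses $\tau\ge\log9$. Every $u\in\mathcal S$ thus has margin at least $\tau-\|v\|_1>0$.

**Part (ii).** *Accurate classifiers have nearly constant $b$.* Write $b=\bar b\mathbf 1+v$ with $\sum_jv_j=0$. Let $\tilde u$ be uniform on $\mathcal S$, and put $X=\langle v,\tilde u\rangle$. Then $\mathbb EX=0$. Since $\mathbb E\tilde u_1\tilde u_2\le0$, we also have $\mathbb EX^2\ge\|v\|^2$.

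In the expansion of $\mathbb EX^4$, each moment of $\tilde u$ is bounded by one and depends only on which indices coincide. Because $\sum_jv_j=0$, the sum of the products of the $v_j$ over each such pattern is a fixed linear combination of $\|v\|^4$ and $\sum_jv_j^4$. Hence $\mathbb EX^4\le C\|v\|^4$.

Hölder's inequality now gives $\mathbb E(-X)_+=\frac12\mathbb E|X|\ge c\|v\|$. By Paley–Zygmund, $\mathbb P(X\le-c_1\|v\|)\ge c_1$ for an absolute $c_1>0$. As $\mathrm{err}(\beta)\ge\frac14\mathbb P(2\bar b+X\le0)$, we conclude that
$$\mathrm{err}(\beta)<c_1/4\quad\Longrightarrow\quad\|v\|<2\bar b/c_1 .\tag{13}$$

*Sign changes that increase all margins.* Let $q=\lceil\log_2(100M)\rceil$ and $h=\lfloor2^L/(3qN)\rfloor$. If the constant $c$ in the statement is small enough, then $h\ge C'N\log m$ for any desired constant $C'$.

Generate each $u^i$ by first drawing $\tilde u^i$ uniformly from $\mathcal S$ and then, with probability $1/2$, replacing it by a uniform element of $\mathcal V$.

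In each of the three minus blocks of level $L$, reserve disjoint cells of size $3h$, one for each pair $(a,i)$ with $a\le q$ and $i\le N$. From each of the three cells of $(a,i)$, select $h$ coordinates by a fixed rule that prefers those with $\tilde u^i_j=-1$. Let $I_{a,i}$ be the set of these $3h$ coordinates; it depends only on $\tilde u^i$. Put $I_a=\bigcup_iI_{a,i}$.

The sum of $\tilde u^i$ over any fixed set has mean at most $2$. By (A3), a cell contains fewer than $h$ negative entries with probability at most $e^{-h/24}$. The set $I_a\setminus I_{a,i}$ is independent of $\tilde u^i$, so the sum of $\tilde u^i$ over it exceeds $2+h$ with probability at most $e^{-h/(6N)}$. By a union bound, with probability at least $0.99$ we have $\sum_{j\in I_a}\tilde u_j^i\le-3h+2+h\le-h$ for all $a$ and $i$.

Every vector in $\mathcal V$ is positive on at most one of the three blocks, so its sum over $I_a$ is at most $-Nh$. With probability at least $0.99$, therefore,
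$$\sum_{j\in I_a}u^i_j\le-h\qquad\text{for all }a\le q,\ i\le N.\tag{14}$$

*Exchange and averaging.* Fix a realization that satisfies (14), and generate the samples $S_s$ of all members from it. Let $s'$ differ from $s$ exactly on a union $I$ of $r\ge1$ of the sets $I_a$. If $\beta$ has error below $c_1/4$ under $s$, then (13), (14) and the Cauchy–Schwarz inequality give
$$\sum_{j\in I}b_ju^i_j\le-\bar b\,rh+\frac{2\bar b}{c_1}\sqrt{3rNh}<0\qquad\text{for all }i,$$
because $h>12N/c_1^2$. Passing from $S_s$ to $S_{s'}$ changes the $i$th margin by $-2$ times this sum. Hence $t_{S_{s'}}(\beta)>t_{S_s}(\beta)$.

These sign changes, together with the identity, form a group of order $2^q$. By Lemma 2, each estimator has error below $c_1/4$ for at most one member of each coset. For a uniformly random $s$, some listed estimator therefore has error below $c_1/4$ with probability at most $0.01+M2^{-q}\le0.02$. Some fixed $s$ thus satisfies (ii). ∎
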